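\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\MM}{\mathcal M}
\newcommand{\Mx}{\mathbf M}
\newcommand{\nn}{\mathbf n}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Area}{\operatorname{Area}}

\begin{document}
\title[Polynomial curvature estimates]{Polynomial curvature estimates for minimal surfaces with total boundary curvature less than $4\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the curvature of an orientable minimal surface in $\R^3$, up to its boundary, by a fixed power of $1/(4\pi-T)$, where $T<4\pi$ is the total curvature of the boundary. The bound is scale invariant and otherwise involves the boundary curve only near the point in question. Minimal disks show that growth like a power cannot be avoided. The interior estimate needs neither orientability nor boundary regularity, and it holds in every codimension with a quasi-polynomial constant.
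\end{abstract}
\maketitle

\section*{Introduction}

This paper concerns compact minimal surfaces spanning a simple closed curve $\Gamma$ with total curvature $T(\Gamma)<4\pi$. Ekholm, White and Wienholtz \cite{eww} proved that such surfaces are embedded. For $\Gamma\subset\R^3$, let $M(\Gamma)$ be the family of the orientable ones. Tinaglia \cite{tin} proved that if $\Gamma$ is $C^{2,\alpha}$, then the Gaussian curvature $K_\Sigma$ is bounded uniformly over $\Sigma\in M(\Gamma)$. His constant depends in an unspecified way on $4\pi-T(\Gamma)$ and on the length, the $C^{2,\alpha}$ norm and the tubular radius of $\Gamma$. We determine the form of this dependence.

Fix $\alpha\in(0,1)$. Call $r>0$ a \emph{regular radius} at $p\in\R^3$ if $\Gamma\cap B_r(p)$ is empty, or lies in a subarc of length at most $4r$ whose curvature vector satisfies $|\vec k|\le 1/(10r)$ and $[\vec k]_\alpha\le r^{-1-\alpha}$. Our main result is the following.

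\begin{theorem}\label{main}
There are an absolute constant $\kappa$ and a constant $C=C(\alpha)$ with the following property. Let $\Gamma\subset\R^3$ be a piecewise $C^{2,\alpha}$ simple closed curve with $T(\Gamma)<4\pi$, let $p\in\Sigma\in M(\Gamma)$, and let $r$ be a regular radius at $p$. Then
\[
|K_\Sigma(p)|\le \frac{C}{(4\pi-T(\Gamma))^{\kappa}\,r^2}.
\]
The statement is false for every $\kappa<3$, even for disks.
\end{theorem}

The point $p$ may lie on $\Gamma$. Away from $\Gamma$ the estimate follows from a local theorem, in which $A$ denotes the second fundamental form.

\begin{theorem}\label{local}
Let $M$ be a properly embedded minimal surface in $B_1\subset\R^n$ with $0\in M$, and let $0<\eta\le1$. Suppose that $\Area(M\cap B_s(z))\le(2-\eta)\pi s^2$ whenever $B_s(z)\subset B_1$. Then, with $C=C(n)$,
\[
|A|(0)\le C\eta^{-C}\quad\text{if } n=3,\qquad
|A|(0)\le \exp\big(C\log^2(2/\eta)\big)\quad\text{for every } n .
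\]
\end{theorem}

Bourni and Tinaglia \cite{bt} extended the estimate of \cite{tin} to surfaces with nonzero mean curvature, again by compactness. White \cite{wh} proved that every $\Sigma\in M(\Gamma)$ is a disk when $\Gamma$ is smooth and $T(\Gamma)\le2\pi\sqrt{2\pi/e}\approx3.04\pi$. We know of no earlier bound with a stated dependence on $4\pi-T(\Gamma)$ or on $\eta$.

The closest work in method is that of Bi \cite{bi}, who classified the complete minimal surfaces in $\R^3$ with density two at infinity. In the course of the proof he shows that their density deficit decays like a power of the radius when they resemble two crossing planes. The case $n=3$ of Theorem~\ref{local} is a local and uniform counterpart of that decay. We do not use the classification. However, the limit studied in Lemma~\ref{cross}, and a stopping-disk argument like the one in Proposition~\ref{high}, both appear in \cite{bi}.

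The proof follows the scheme used for uniqueness of tangent cones \cite{aa}. Around a point of large curvature, the area ratio stays close to $2$ (or to $3/2$, at the boundary) over a long range of scales. We bound its deficit by the integrand of the monotonicity formula, so that the deficit decays geometrically as the scale grows. By \cite{eww} the deficit is at least $(4\pi-T(\Gamma))/2\pi$, and this limits the number of scales. The difficulty is that the nearby cones may be singular or have multiplicity two, and that the topology is not controlled. We find one point, away from the vertex, where the sheets nearly meet, and we propagate this information outwards by first variation identities. At the boundary that point comes from the angle function of Hardt and Simon \cite{hs}, also used in \cite{wh}. Orientability enters only there.

Sections~\ref{s1} and~\ref{s2} contain the tools. Theorems~\ref{local} and~\ref{main} are proved in Sections~\ref{s3} and~\ref{s4}. Section~\ref{s5} discusses the exponent and what remains open, and Section~\ref{s6} gives applications.

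\section{Density estimates}\label{s1}

We write $X$ for the position vector, $\mu$ for area, and $v^\top,v^\perp$ for the tangential and normal parts of $v$. An integral with no indicated measure is taken with respect to $\mu$. The symbol $\lesssim$ hides a constant that depends only on $n$ and on parameters already fixed.

We use the following results of \cite{eww} (Theorems 1.1, 2.1, 3.1, 4.1, and the extended monotonicity formula in the proof of Theorem 1.3).

\begin{proposition}\label{eww}
Let $\Sigma\subset\R^n$ be a compact minimal surface bounded by a simple closed curve $\Gamma$, and suppose that $\eta=(4\pi-T(\Gamma))/2\pi>0$. Then $\Sigma$ is embedded and has no interior branch points. For all $z\in\R^n$ and $s>0$ we have $\mu(B_s(z))\le(2-\eta)\pi s^2$. If $z\in\Gamma$, then $\mu(B_s(z))\le(\frac32-\eta)\pi s^2$.
\end{proposition}

Let $\MM(R)$ be the class of properly embedded minimal surfaces in $B_R\subset\R^n$ such that $\mu(B_s(z))\le2\pi s^2$ for every $B_s(z)\subset B_R$. For such a surface put
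\[
g(z,s)=2-\frac{\mu(B_s(z))}{\pi s^2}\ge0,\qquad
H(z,s)=\frac1{s^2}\int_{B_s(z)}|(X-z)^\perp|^2 .
\]
For $s<t$, the monotonicity formula gives
\begin{gather}
g(z,s)-g(z,t)=\frac1\pi\int_{B_t(z)\setminus B_s(z)}\frac{|(X-z)^\perp|^2}{|X-z|^4},\label{mono}\\
H(z,t)\le \frac{s^2}{t^2}H(z,s)+\pi t^2\big(g(z,s)-g(z,t)\big).\label{Hmono}
\end{gather}
Fix a smooth nonincreasing function $\omega\ge0$ on $[0,\infty)$, vanishing on $[1,\infty)$, with $\pi\int_0^\infty\omega=1$. The smoothed deficit
\[
G_z(s)=2-s^{-2}\int\omega(|X-z|^2/s^2)
\]
is an average of $g(z,\cdot)$ over radii at most $s$. Hence, using stationarity for the second formula,
\begin{equation}\label{G}
G_z(s)\ge g(z,s),\qquad sG_z'(s)=\frac2{s^4}\int\omega'(|X-z|^2/s^2)\,|(X-z)^\perp|^2\le0 .
\end{equation}

The next lemma is the parity argument of \cite{tin,wh}.

\begin{lemma}\label{limits}
Let $V$ be a varifold limit of surfaces $M_j\in\MM(R_j)$ with $R_j\to\infty$.
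\begin{enumerate}
\item[(a)] The density of $V$ is $1$ or $2$ at each point of its support. If it is $2$ at $z$, then $V$ is a cone with vertex $z$. If $n=3$ and $V$ is a cone, then $V$ is a sum of at most two planes.
\item[(b)] For each $\delta>0$ there is $\Lambda$ such that $|A|(0)\le\Lambda$ whenever $0\in M\in\MM(\Lambda)$ and $g(0,1)\ge\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite{all1}, $V$ is stationary and integral, and the convergence is smooth near points of density one. Tangent cones of $V$ are limits of the same kind. A point of density two is a vertex, by \eqref{mono}.

Suppose that $V$ is a cone. A tangent cone at any other point of its support consists of two, three or four balanced half-planes. If there were three, they would be distinct, and an $(n-2)$-sphere around their axis would meet the approximating surfaces transversally in three points. This number must be even. If there are four, then $V$ is also a cone about that point, so it consists of four balanced half-planes. In $\R^3$ these form two planes. Otherwise the link of $V$ consists of one or two disjoint great circles, and of only one if $n=3$. This proves (a).

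If (b) failed, a limit of counterexamples would have density less than two, hence one, at the origin. The convergence would then be smooth there, a contradiction.
\end{proof}

\section{Nearly cylindrical surfaces}\label{s2}

Fix a unit vector $e$ and write $X=xe+y$ with $y\perp e$. We use maps $\Pi=(x,\rho)$ into the plane of two kinds. In the \emph{polar} case, $\rho=|y|$ and $\nn=y/|y|$. In the \emph{linear} case, $\nn\perp e$ is a fixed unit vector and $\rho=X\cdot\nn$. On a minimal surface put
\[
a=|e^\perp|^2,\qquad b=|\nn^\perp|^2,\qquad w=e^\perp\cdot\nn^\perp,\qquad q=a+b .
\]
Let $\varphi(x,\rho)$ be a test function. The first variation formula for $\varphi e$ and $\varphi\nn$ gives
\begin{gather}
\int\varphi_x(1-a)-\varphi_\rho w=0,\label{fx}\\
\int\varphi_\rho(1-b)-\varphi_x w+\varphi\, q/\rho=0,\label{fr}
\end{gather}
where the last term is absent in the linear case. The Jacobian of $\Pi$ is $J=\sqrt{(1-a)(1-b)-w^2}$. Writing $J=\sqrt{(1-t_1)(1-t_2)}$ with $t_i\in[0,1]$ and $t_1+t_2=q$, we see that
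\begin{equation}\label{jac}
0\le1-J\le q,\qquad 0\le 1-J-q/2\le q^2/2 .
\end{equation}
Write $[f]=\Pi_\#(f\mu)$. Then $[J]=N\,dx\,d\rho$, where $N$ counts preimages under $\Pi$. Let $Q_t$ denote concentric disks of radius $t$ in the plane.

We need Allard's strong constancy lemma (\cite[\S1]{all3}; see also \cite[Lemma 4.3]{ddg}). It states that for each $\eps>0$ there is $\delta>0$ with the following property. Suppose that $\sigma\ge0$ is a measure on $Q_2$ of mass at most one, and that $\nabla\sigma=\operatorname{div}Y+f$, where the measures $Y$ and $f$ have total variation at most $\delta$. Then $|\sigma-c\,dx\,d\rho|(Q_1)\le\eps$ for some constant $c$.

\begin{proposition}\label{high}
Let $M$ be a properly embedded minimal surface in $\Pi^{-1}(Q_4)$ with area at most $C_0$. In the polar case assume that $\rho\ge1$ on $Q_4$. If $E=\int q$ is small enough in terms of $n$ and $C_0$, there is an integer $N_0$ such that, for all $t\ge0$ and $0<\lambda\le2$,
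\begin{gather}
\iint_{Q_1}|N-N_0|\,dx\,d\rho\lesssim\int_{\Pi^{-1}(Q_2)}q^2\lesssim\int a+E^2,\label{count}\\
\int_{\Pi^{-1}(Q_2)\cap\{q>\lambda\}}q\lesssim\int_{\{a>t\}}a+\frac{E(E+t)^2}{\lambda^2}.\label{tail}
\end{gather}
\end{proposition}

\begin{proof}
\textsl{Step 1: the number of sheets.} Put $C_1=4C_0+2$. By \eqref{fx}--\eqref{jac} and the constancy lemma, there is $\tau_1>0$ with the following property. If the averages of $[1]$ and $[q]$ on a disk of radius at most one are at most $C_1$ and $\tau_1$, then for some integer $N'$ the average of $|[1]-N'|$ on the concentric disk of half the radius is at most $1/100$. All unit disks centered in $Q_3$ give the same integer $N_0\le C_1-1$.

Put $\tau_0=\tau_1/(2C_1)$ and $S=[q1_{\{q>\tau_0\}}]$, so that $[q]\le\tau_0[1]+S$. We may continue halving a disk as long as the average of $S$ is at most $\tau_1/2$. The integer does not change, and the average of $[1]$ remains at most $C_1$. At almost every center where the process never stops, $N=N_0$. If it stops at a disk $Q$, then $[1](Q)+|Q|\lesssim S(Q)$. The Besicovitch covering theorem gives
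\begin{equation}\label{NS}
\iint_{Q_R}|N-N_0|\,dx\,d\rho\lesssim S(Q_{R+1}),\qquad R\le3 .
\end{equation}
This proves the first inequality in \eqref{count}.

Let $\Mx$ be the uncentered maximal operator. Suppose that $\lambda\le\tau_1/4$, that $E/\lambda$ is small, and that $R\le3$. Each point of $\{\Mx[q]>8\lambda\}\cap Q_R$ is the center of a largest closed disk on which the average of $[q]$ is at least $2\lambda$. Vitali's lemma selects disjoint such disks $P_i$, the \emph{stopping disks at level $\lambda$}, for which the $5P_i$ cover this set. They lie in $\{\Mx[q]>\lambda\}$ and have radii at most $\sqrt{E/\lambda}$. On $mP_i$, for $1<m\le40$, the average of $[q]$ is at most $2\lambda$ and, by the halving argument, that of $[1]$ is at most $4C_1$. Also, up to a $\mu$-null set,
\begin{equation}\label{incl}
\{q>8\lambda\}\subset\Pi^{-1}\{\Mx[q]>8\lambda\}.
\end{equation}
Where $J>0$ this follows from $J\le1$. The set $\{J=0\}$ contributes a singular measure to $[q]$, whose maximal function is infinite almost everywhere with respect to that measure.

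\smallskip
\textsl{Step 2: steep points.} We claim that for all small $\eps,\tau>0$ there is $\delta>0$ such that
\begin{equation}\label{steep}
E\le\lambda\le\delta\ \text{ and }\ \int a\le\delta\lambda
\quad\Longrightarrow\quad\int_{\Pi^{-1}(Q_3)\cap\{q>\tau\}}q\lesssim\eps\lambda .
\end{equation}
Take the stopping disks at level $\lambda'=c\tau$, where $c=c(n,C_0)$ is small. We first show that
\begin{equation}\label{gooddisk}
[q1_{\{q>\tau\}}](5P_i)\le\eps\lambda'|P_i|
\end{equation}
if $[a](10P_i)\le\delta'|P_i|$ and both $\delta'$ and the radius of $P_i$ are small enough.

If not, rescale a sequence of counterexamples so that $P_i$ becomes $Q_1$. By monotonicity, boundedly many unit balls cover the surface above $Q_5$. One of them contains a definite area of $\{q>\tau\}$. Translate its center to the origin and pass to a limit. The map $\Pi$ becomes linear. We obtain a stationary integral varifold $V$ of bounded mass above $Q_{10}$, with $a=0$ and $\int q\lesssim\lambda'$, in which $\{q\ge\tau\}$ has positive mass above $\overline Q_5$. Since $a=0$, it is locally invariant under translation along $e$.

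Let $\ell$ be a coordinate in a direction orthogonal to $e$ and $\nn$, and let $\varphi\ge0$ be a cutoff equal to one on $Q_7$. For bounded $F$, stationarity gives
\[
\Big|\int\varphi F'(\ell)|\nabla\ell|^2\Big|=\Big|\int F(\ell)\nabla\varphi\cdot\nabla\ell\Big|\lesssim\sqrt{\lambda'}\sup|F| .
\]
By the coarea formula, the integral of $\varphi|\nabla\ell|$ over almost every level set of $\ell$ is $\lesssim\sqrt{\lambda'}$. These level sets consist of segments parallel to $e$, on each of which $|\nabla\ell|$ is constant. Hence $|\nabla\ell|^2\lesssim\lambda'$ almost everywhere above $Q_6$. Summing over the $n-2$ coordinates gives $q\lesssim c\tau$, a contradiction. This proves \eqref{gooddisk}.

The disks satisfying \eqref{gooddisk} contribute at most $\eps E$. The others lie in $\{\Mx[a]>\delta'/100\}$, so their total area, and their contribution, is $\lesssim\delta\lambda/\delta'$. In view of \eqref{incl}, this proves \eqref{steep}.

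\smallskip
\textsl{Step 3: $[q]$ is almost constant.} Assume the hypotheses of \eqref{steep} and, in the polar case, that $1/\rho\le\delta$. Substituting $1=J+q/2+(1-J-q/2)$ in \eqref{fx} and \eqref{fr} gives $\nabla[q]=\operatorname{div}Y+f$, where $|f|\lesssim\delta[q]$ and
\[
|Y|\lesssim[a]+[\sqrt{aq}\,]+[q^2]+|N-N_0|\,dx\,d\rho .
\]
By \eqref{NS} and \eqref{steep}, with $\tau\le\tau_0$, we have $|Y|(Q_2)\lesssim(\sqrt\delta+\tau+\eps)\lambda$. The constancy lemma shows that, for any $\eps'>0$ and for $\delta$ small enough, $|[q]-c\,dx\,d\rho|(Q_1)\le\eps'\lambda$ with $|c|\lesssim\lambda$.

\smallskip
\textsl{Step 4: iteration over levels.} We argue as in \cite{cp}. Let $\lambda_0=C_2(E+t)$, and let $\lambda_0\le\lambda\le\delta'$, where $\delta'$ is small and $C_2$ is large in terms of $\delta'$. Put $a_t=a1_{\{a>t\}}$, so that $[a]\le[a_t]+t[1]$. Consider a stopping disk $P_i$ at level $\lambda$.

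If the average of $[a_t]$ on $40P_i$ is at most $\delta'\lambda$, Step 3 applies to $40P_i$ after rescaling, with $64\pi C_1$ in place of $C_0$. Thus on $10P_i$ the measure $[q]$ differs from a constant of size $O(\lambda)$ by a measure of mass $O(\eps'\lambda|P_i|)$. For an absolute constant $\Lambda\ge8$ and a small enough $\eps'$, the weak $(1,1)$ inequality gives
\[
|\{\Mx[q]>\Lambda\lambda\}\cap5P_i|\le\Lambda^{-3}|P_i| .
\]
The remaining disks lie in $\{\Mx[a_t]>\delta'\lambda\}$. Therefore
\[
|\{\Mx[q]>\Lambda\lambda\}\cap Q_R|\le\Lambda^{-3}\big|\{\Mx[q]>\lambda\}\cap Q_{R+\sqrt{E/\lambda}}\big|+\frac C\lambda\int a_t .
\]
Iterate with $\lambda_j=\Lambda^j\lambda_0$. The sum of the losses $\sqrt{E/\lambda_j}$ in the radius is small, so
\[
\lambda_j|\{\Mx[q]>\lambda_j\}\cap Q_{5/2}|\lesssim\Lambda^{-2j}E+\int a_t
\]
as long as $\lambda_j\le\delta'$. By \eqref{incl} and the covering by stopping disks, the integral of $q$ over $\Pi^{-1}(Q_2)\cap\{q>8\lambda_j\}$ obeys the same bound. This gives \eqref{tail}, since the range $\lambda\lesssim\lambda_0$ is trivial and the range $\delta'\le\lambda\le2$ follows by monotonicity in $\lambda$. Finally, take $t=0$ and integrate in $\lambda$, using the trivial bound $E$ for $\lambda\le E$. This gives the second inequality in \eqref{count}.
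\end{proof}

For the rest of this section $\Pi$ is polar, so that $\rho^2b=|y^\perp|^2$. Let $\Omega=\{\rho>0,\ x^2+\rho^2<9\}$. Fix $0\le\chi_0\in C_c^\infty(\Omega)$, supported in the unit disk, with $\iint\chi_0=1$.

\begin{lemma}\label{ident}
For $M\in\MM(4)$ put $k=\int_{B_4}a$, $h=k+\int_{B_4}|X^\perp|^2$ and $I=\int\chi_0|y^\perp|^2$.
\begin{enumerate}
\item[(a)] For each $\chi\in C_c^\infty(\Omega)$ there is a compact set $\Omega'\subset\Omega$ such that, if $g(0,1)+h$ is small enough,
\[
\Big|\int\chi|y^\perp|^2-I\iint\chi\Big|\le C_\chi\big(\sqrt{k'h}+h^2\big),\qquad k'=\int_{\Pi^{-1}(\Omega')}a .
\]
\item[(b)] For each $\eps>0$, if $g(0,1)+h$ is small enough,
\[
|G_0(1)+\tfrac13G_0'(1)|\le\eps h+C_\eps(I+k).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $\int_{B_4}|y^\perp|^2\lesssim h$, and that the tube $\{\rho<\sigma\}\cap B_3$ contains area $O(\sigma)$.

(a) Write $\chi-\chi_0\iint\chi=\partial_x\Psi_1+\partial_\rho\Psi_2$ with $\Psi_i\in C_c^\infty(\Omega)$. Cover a large connected compact subset of $\Omega$, containing their supports, by small disks, and apply \eqref{count} to each after rescaling. Let $\Omega'$ contain the enlarged disks. The integers $N_0$ agree, and they equal $4$ because $\mu(B_1)$ is close to $2\pi$. Put $\mathcal E=\sqrt{k'h}+h^2$. By \eqref{jac}, for $\varphi$ supported in that compact set,
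\begin{equation}\label{mass}
\int\varphi=4\iint\varphi+\frac12\int\varphi\, b+O(\mathcal E).
\end{equation}
Applying this to $\varphi_x$ and $\varphi_\rho$ turns \eqref{fx} and \eqref{fr} into
\[
\int\varphi_x\,b=O(\mathcal E),\qquad \int(\varphi/\rho-\varphi_\rho/2)\,b=O(\mathcal E).
\]
Take $\varphi=\rho^2\Psi_1$ in the first formula and $\varphi=\rho^2\Psi_2$ in the second. We obtain $\int\partial_x\Psi_1|y^\perp|^2=O(\mathcal E)$ and $\int\partial_\rho\Psi_2|y^\perp|^2=O(\mathcal E)$, as required.

(b) Put $W(t)=\int_\R\omega(x^2+t)\,dx$ and $\psi(x)=\omega'(x^2)/W'(0)$. Then $\int_\R\psi\,dx=1$ and $\int_0^\infty W(\rho^2)\,d\rho=\frac12$. Thus $\omega(x^2+\rho^2)-\psi(x)W(\rho^2)=\varphi_x$ for a smooth compactly supported $\varphi$ with $|\varphi_\rho|\lesssim\rho$. By \eqref{fx},
\[
\int\omega(|X|^2)=\int\psi\, W(\rho^2)+O(\sqrt{kh}).
\]
For small $\sigma$, let $F(\rho)$ be smooth, equal to $\int_0^\rho W(t^2)\,dt$ for $\rho\le\sigma$, and zero for $\rho\ge2\sigma$. The field $\psi F\nn$ is smooth, and \eqref{fr} gives
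\[
\int\psi F'=\int\psi\,(F'-F/\rho)\,b+O_\sigma(\sqrt{kh}).
\]
For $\rho\le\sigma$, Taylor expansion gives $\psi\,(F'-F/\rho)=\frac23\omega'(|X|^2)\rho^2+O(\sigma^2\rho^2)$. The function $\psi\,(W(\rho^2)-F')$ is supported in $\{\rho\ge\sigma\}$ and has integral $\frac12$, so \eqref{mass} applies to it. By (a), all the resulting integrals of $b$ over $\{\rho\ge\sigma\}$ are $O_\sigma(I+\sqrt{kh}+h^2)$. Replacing $y^\perp$ by $X^\perp$ costs $O(\sqrt{kh})$. Hence
\[
\int\omega(|X|^2)=2+\frac23\int\omega'(|X|^2)|X^\perp|^2+O(\sigma^2h)+O_\sigma(I+\sqrt{kh}+h^2).
\]
Now use \eqref{G}, choose $\sigma$ small, and apply Young's inequality.
\end{proof}

The next proposition says that a single point where the sheets nearly meet controls the whole deficit.

\begin{proposition}\label{prop}
There is $\delta_0=\delta_0(n)>0$ with the following property. Let $M\in\MM(4)$ and $\beta^2=\int_{B_4}|X^\perp|^2$. Suppose that $\frac12\le|z|\le1$, $0<s_0\le\delta_0$, and
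\begin{equation}\label{start}
g(z,s_0)+\frac{H(z,s_0)+\beta^2}{s_0^2}\le\delta_0 .
\end{equation}
Then $g(0,1)\lesssim H(z,s_0)+\beta^2\log(1/s_0)$. If in addition
\begin{equation}\label{goodpt}
\int_{B_s(z)}|X^\perp|^2\lesssim\beta^2s\quad\text{for all } s\le\tfrac12,
\end{equation}
then $g(0,1)\lesssim H(z,s_0)+\beta^2$.
\end{proposition}

\begin{proof}
Take $e=z/|z|$. Let $t_i=2^{i-2}s_0$, for all $i\ge0$ with $t_i\le\delta_0$, and let $t_m$ be the largest of these scales. Put
\[
H_i=H(z,4t_i),\qquad P=\beta^2+\max_iH_i .
\]
By \eqref{mono}, \eqref{Hmono} and \eqref{start}, we have $g(z,t_0)\lesssim\delta_0$ and $\sum_i(H_i+\beta^2)/t_i^2\lesssim\delta_0$.

For $t_0\le s\le t_m$, apply Lemma~\ref{ident} to $(M-z)/s$, and denote its quantities by $k(s)$, $h(s)$, $k'(s)$, $I(s)$. Since $|z|e^\perp=X^\perp-(X-z)^\perp$, we have
\[
s^2k(s)\lesssim\beta^2+s^2P,\qquad s^2h(s)\lesssim P,\qquad h(s)+\sum_ih(t_i)\lesssim\delta_0 .
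\]
In particular the lemma applies when $\delta_0$ is small. Similarly $t_i^2k'(t_i)\lesssim\nu_i+t_i^2P$, where $\nu_i$ is the integral of $|X^\perp|^2$ over $z+t_i\Pi^{-1}(\Omega')$. These regions have bounded overlap and lie in $B_{3t_i}(z)$. Hence $U=\sum_i\sqrt{\nu_i}$ satisfies $U^2\lesssim\beta^2\log(1/s_0)$, and $U\lesssim\beta$ under \eqref{goodpt}. It suffices to show that $g(0,1)\lesssim Z$, where $Z=H(z,s_0)+\beta^2+U^2$.

Part (a), with $\chi=\frac14\chi_0(\cdot/2)$, gives
\[
|t_{i+1}^2I(t_{i+1})-t_i^2I(t_i)|\lesssim\sqrt{\nu_iP}+t_iP+h(t_i)P .
\]
Sum over $i$, and treat the intermediate scales by (a) with one $\chi$ that dominates $\chi_0(\cdot/t)$ for $1\le t\le2$. We get $s^2I(s)\lesssim Z+U\sqrt P+\delta_0P$ for $t_0\le s\le t_m$. Part (b) now gives
\[
s^2|G_z(s)+\tfrac13sG_z'(s)|\le B:=C\eps P+C_\eps\big(Z+U\sqrt P+\delta_0P\big).
\]
Thus $(s^3G_z)'\le3B$. Also $t_0^2G_z(t_0)\lesssim B+Z$ by \eqref{G}. It follows that $s^2g(z,s)\le s^2G_z(s)\lesssim B+Z$ for $t_0\le s\le t_m$, and by monotonicity for $s\le4t_m$. By \eqref{Hmono}, $H_{i+1}\le\frac14H_i+C(B+Z)$, so $P\lesssim B+Z$. Choose first $\eps$ and then $\delta_0$ small. Then $P+B\lesssim Z$.

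Since $t_m\ge\delta_0/2$, we conclude that $G_z(1)+H(z,3)\lesssim Z$. Consequently $\int_{B_2}|z^\perp|^2\lesssim Z$. For $0\le t\le1$, stationarity gives
\[
\frac d{dt}G_{tz}(1)=2\int\omega'(|X-tz|^2)\,(X-tz)^\perp\cdot z^\perp=O(Z).
\]
Hence $g(0,1)\le G_0(1)\lesssim Z$.
\end{proof}

\section{Proof of Theorem \ref{local}}\label{s3}

In $\R^3$ we find the point $z$ by following a crossing of two sheets down through the scales. Put
\[
D(z,s)=\min_{P\ni z}\frac1{s^2}\int_{B_s(z)}\dist(X,P)^2,
\]
where $P$ ranges over planes. Note that $D(z,s)\le2\pi s^2$. Call $(z,s)$ a \emph{$\delta$-crossing} if $H(z,4s)<\delta D(z,s)$ and $g(z,s)\le\delta$.

Let $\ell$ be a coordinate function, and let $\phi(t)=\min(1,t^{-4})-4^{-4}$. On $B_4$, the tangential divergence of $\phi(|X|)\ell^2X$ is $(4\phi+|X|\phi')\ell^2+O(|\ell||X^\perp|+|X^\perp|^2)$, and $4\phi+t\phi'=-4^{-3}$ for $1<t<4$. Therefore
\begin{equation}\label{doub}
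\int_{B_4}\ell^2\lesssim\int_{B_1}\ell^2+H(0,4).
\end{equation}

\begin{lemma}\label{cross}
There is $\delta_1>0$ with the following property. Let $n=3$, and let $M_j\in\MM(R_j)$, with $R_j\to\infty$, satisfy $H(0,4)<\delta_1D_j$, where $D_j=D(0,1)$. Then, along a subsequence:
\begin{enumerate}
\item[(a)] If $H(0,4)=o(D_j)$, there are lines $L_j$ through $0$ such that, for fixed $\delta>0$ and $s\le\frac1{10}$ and for large $j$, every $(z,s)$ with $z\in L_j$ and $\frac12\le|z|\le1$ is a $\delta$-crossing.
\item[(b)] If $\int_{B_4}|e^\perp|^2=o(D_j)$, there are lines $L_j$ parallel to $e$ and meeting $B_{1/8}$ such that, for fixed $\delta>0$ and large $j$, every $(z,\frac12)$ with $z\in L_j\cap B_{1/4}$ is a $\delta$-crossing.
\end{enumerate}
\end{lemma}

\begin{proof}
Pass to a varifold limit $V$.

\smallskip
\noindent\textsl{Alternative I: $D_j$ stays away from zero.} In case (a), $V\cap B_4$ is conical and is not contained in a plane. By Lemma~\ref{limits} it consists of two distinct planes through $0$.

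In case (b), $e$ is tangent to $V$ in $B_4$. If $V$ has a point of density two there, it is a sum of two planes. Otherwise $V\cap B_4$ is smooth with $A(e,\cdot)=0$, so it is a union of flat disks. At most two of them meet $B_1$, since each that does has area at least $15\pi$. Let $d$ be the largest distance from $0$ to a plane of $V$ that meets $B_1$. Let $\vartheta$ be the angle between those planes, with $\vartheta=0$ if there is only one. The hypothesis gives $d^2\lesssim\delta_1\lim D_j\lesssim\delta_1(d^2+\vartheta^2)$. For small $\delta_1$ there are therefore two planes, and they cross in a line that meets $B_{1/8}$. By Lemma~\ref{limits} they make up all of $V$.

In both cases, take $L_j$ to be the line of intersection.

\smallskip
\noindent\textsl{Alternative II: $\eps_j^2=D_j$ tends to zero.} Rotate so that the optimal plane is $\{x_3=0\}$, and let $\Pi$ be the linear projection onto it. Then $q=|\nabla x_3|^2$. By \eqref{doub} and the mean value and Caccioppoli inequalities, $|x_3|\lesssim\eps_j$ and $\int q\lesssim\eps_j^2$ on compact subsets of $B_4$. In case (b) it follows that $e$ makes an angle $O(\eps_j)$ with the plane. After a further rotation we may assume that $e=e_1$, with the same estimates.

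Let $\mathcal U$ be $Q_3\setminus\{0\}$ in case (a), and $Q_3$ in case (b). We claim that $q/\eps_j^2$ is uniformly integrable above compact subsets of $\mathcal U$. In case (b) this is \eqref{tail} with $t=0$, applied on small disks. In case (a), cover the compact set by disks of small radius $\sigma$ whose fourfold enlargements have bounded overlap. On the disk centered at $p$, take $e=p/|p|$. Then $a\lesssim|X^\perp|^2+\sigma^2q+\eps_j^2$. Using \eqref{tail} with $t=C\eps_j^2$ and summing, we obtain
\[
\lim_{\Lambda\to\infty}\limsup_j\ \eps_j^{-2}\int_{\{q>\Lambda\eps_j^2\}}q\lesssim\sigma^2
\]
above the compact set. Since $\sigma$ is arbitrary, the claim follows.

In $B_4$ the limit $V$ is the horizontal plane with multiplicity one or two. We use the Lipschitz approximation theorem for stationary integral varifolds (\cite[Chapter 3]{alm}, \cite[5.4]{bra}). It provides that many ordered $1$-Lipschitz functions on $Q_3$, whose graphs coincide with $M_j\cap B_4$ except above a set such that both the set and the surface above it have area $O(\eps_j^2)$. We may truncate the functions at height $O(\eps_j)$. Divided by $\eps_j$, they converge weakly in $W^{1,2}$ to $u_1\le u_2$. If the multiplicity is one, we count the sheet twice in the limit equations below.

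Write $u_1=u-v$ and $u_2=u+v$. Since $x_3$ is harmonic on $M_j$, the function $u$ is harmonic. The $u_i$ are homogeneous of degree one in case (a) and independent of $x_1$ in case (b). In particular they are continuous.

Near a point where $v>0$, choose a smooth $F$ equal to $0$ near the values of $u_1$ and to $1$ near the values of $u_2$. Test $\Delta x_3=0$ with $\varphi F(x_3/\eps_j)/\eps_j$. The term containing $F'$ is supported on a set whose area tends to zero, so it tends to zero by uniform integrability. Thus $u_2$, and hence $v$, is harmonic on $\{v>0\}$. Testing with $\varphi\,(v-\eps)_+$ and letting $\eps\to0$ gives $\Delta v^2=2|\nabla v|^2$.

The identity $\Delta x_3^2=2q$ now shows that $[q]/\eps_j^2$ converges to $|\nabla u_1|^2+|\nabla u_2|^2$. Hence, off the exceptional sets, the normalized gradients converge strongly in $L^2_{\rm loc}(\mathcal U)$. Uniform integrability also gives $\int q^2=o(\eps_j^2)$ locally. By \eqref{jac} and the first inequality in \eqref{count}, we may divide \eqref{fx} and \eqref{fr} by $\eps_j^2$ and pass to the limit. The result is that $\sum_i(\partial_1u_i-\mathrm i\,\partial_2u_i)^2$ is holomorphic. Therefore so is $(\partial_1v-\mathrm i\,\partial_2v)^2$. By homogeneity or translation invariance it is constant, so $\nabla v=\pm\xi$ for a fixed vector $\xi$.

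In case (a), Euler's identity gives $v=|\xi\cdot(x_1,x_2)|$, and $u$ is linear. Here $\xi\ne0$ because $D_j=\eps_j^2$.

In case (b), $v(x_2)\ge0$ is affine where it is positive and $|v'|$ is constant. So $v$ is the absolute value of an affine function. Hence $\{u_1,u_2\}=\{d_1+\vartheta_1x_2,\ d_2+\vartheta_2x_2\}$. The hypotheses give $d_1^2+d_2^2\lesssim\delta_1$ and $1\lesssim d_1^2+d_2^2+(\vartheta_1-\vartheta_2)^2$. The two graphs therefore cross at $|x_2|\lesssim\sqrt{\delta_1}$.

In both cases the multiplicity is two, and the limit consists of two crossing planes. Multiply their heights by $\eps_j$, and let $L_j$ be the line of intersection. For the pairs $(z,s)$ in the statement, strong convergence gives $H(z,4s)=o(\eps_j^2)$, while $D(z,s)\ge c(s)\eps_j^2$ and $g(z,s)\to0$.
\end{proof}

\begin{proposition}\label{loj}
There is $R=R(n)\ge4$ with the following property. Let $M\in\MM(R)$ satisfy $g(0,1)\le\frac12$, and put $\beta^2=\int_{B_4}|X^\perp|^2$. Then
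\[
g(0,1)\lesssim\beta^2\quad\text{if } n=3,\qquad g(0,1)\lesssim\beta^2\log(2+1/\beta)\quad\text{for every } n .
\]
\end{proposition}

\begin{proof}
We have $\beta>0$, since a smooth cone is a plane. We may assume that $\beta$ is small.

\smallskip
\noindent\textsl{The case $n=3$.} Suppose that $M_j\in\MM(j)$ and $g(0,1)/\beta^2\to\infty$. Pass to a subsequence along which $D(0,1)/\beta^2$ is bounded or tends to infinity.

If it is bounded, then by \eqref{doub} the surfaces converge in $B_4$ to a plane. Its multiplicity is two because $g(0,1)\le\frac12$. Take $z$ in the optimal plane with $|z|=1$, and take $s_0=\delta_0$. Then $g(z,s_0)\to0$, and the Caccioppoli inequality gives $H(z,s_0)=O(\beta^2)$. Proposition~\ref{prop} gives $g(0,1)=O(\beta^2)$, a contradiction.

Suppose that $D(0,1)/\beta^2\to\infty$, and put $\delta=\min(\delta_1,\delta_0/300)$. By the one-dimensional maximal inequality there is $\bar r\in[\frac12,1]$ such that \eqref{goodpt} holds whenever $|z|=\bar r$. Let $(z,s)$ be a $\delta$-crossing with $|z|=\bar r$, and put $e=z/|z|$. Then
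\[
\int_{B_{4s}(z)}|e^\perp|^2\lesssim\beta^2+s^2D(z,s).
\]
By Lemma~\ref{cross}(b) and an argument by contradiction, there are fixed constants $s_*$ and $\Lambda$ with the following property. If $s\le s_*$ and $D(z,s)\ge\Lambda\beta^2$, then $(z',s/2)$ is a $\delta$-crossing for all $z'\in B_{s/4}(z)$ on some line that is parallel to $e$ and meets $B_{s/8}(z)$. One such $z'$ has $|z'|=\bar r$. We may take $s_*\le\min(\delta_0,\frac1{10})$ and $\Lambda$ as large as we like.

Lemma~\ref{cross}(a) provides a first $\delta$-crossing $(z,s_*)$ with $|z|=\bar r$. Halve the scale repeatedly, and stop at the first $\delta$-crossing $(z,s_0)$ with $D(z,s_0)<\Lambda\beta^2$. Then
\[
H(z,s_0)\le16\delta D(z,s_0)\le\min(16\Lambda\beta^2,\ 32\pi\delta s_0^2).
\]
Moreover, either $s_0=s_*$, or $\Lambda\beta^2\le8\pi s_0^2$ by the preceding step. So \eqref{start} holds for large $j$. Proposition~\ref{prop} again gives $g(0,1)=O(\beta^2)$, a contradiction.

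\smallskip
\noindent\textsl{General $n$.} The field $X^\perp$ is a Jacobi field, and $\nabla^\perp X^\perp=-A(\cdot,X^\top)$ has norm $|A||X^\top|/\sqrt2$. If $z\in M$ and $|A|\le1/t$ on $B_t(z)\subset B_4$, interior estimates give
\begin{equation}\label{jacobi}
t|X^\perp|+t^2|A||X^\top|\lesssim\beta\quad\text{at } z .
\end{equation}
Let $d$ be the distance to the boundary of the annulus $\{\frac12\le|X|\le1\}$. Let $z$ maximize $d|A|$ on the part of $M$ in this annulus.

Suppose that the maximum exceeds one. Then \eqref{jacobi} applies with $t=1/(2|A|(z))$ and gives $t\lesssim\beta$. By Lemma~\ref{limits}(b), $g(z,\Lambda\beta)$ is as small as we like when $\Lambda$ is a large constant. By \eqref{Hmono}, condition \eqref{start} then holds with $s_0=\Lambda^2\beta$. Since $H(z,s_0)\le2\pi s_0^2$, Proposition~\ref{prop} gives the result.

Otherwise \eqref{jacobi} gives $|X^\perp|+|A|\lesssim\beta$ on $M\cap\partial B_{3/4}$. Rescale this sphere to radius one. The intersection consists of closed curves of bounded total length. If $\gamma$ is one of them, parametrized by arclength, then $\gamma''\cdot\gamma=-1$ implies $|\gamma''+\gamma|\lesssim\beta$. Let $l$ be its length, let $\lambda_j=(2\pi j/l)^2$ for $j\ge0$, and let $c_j$ be the fraction of $\int|\gamma|^2$ in the $j$th Fourier mode. Since $|\gamma'|=|\gamma|=1$,
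\[
\sum c_j=1,\qquad\sum(1-\lambda_j)c_j=0,\qquad\sum(1-\lambda_j)^2c_j\lesssim\beta^2 .
\]
The $\lambda_j$ are uniformly separated. So all the modes but one contribute $O(\beta^2)$ to the first two sums, and the remaining one satisfies $|1-\lambda_j|\lesssim\beta^2$. Thus $l=2\pi j+O(\beta^2)$ with $j\ge1$. By the divergence theorem, the area ratio of $B_{3/4}$ is the sum of the numbers $l/2\pi$, up to $O(\beta^2)$. It is therefore within $O(\beta^2)$ of an integer. That integer is $2$, by \eqref{mono} and $g(0,1)\le\frac12$. Hence $g(0,1)\le g(0,\frac34)\lesssim\beta^2$.
\end{proof}

\noindent{\it Proof of Theorem \ref{local}.} Let $R$ be large enough for Proposition~\ref{loj} and for Lemma~\ref{limits}(b) with $\delta=\frac12$. Put $r_i=2^{-i}/R$ and
\[
\beta_i^2=r_i^{-4}\int_{B_{4r_i}}|X^\perp|^2,\qquad S_i=\beta_0^2+\dots+\beta_i^2 .
\]
Let $m$ be the first index with $g(0,r_m)>\frac12$. It exists because the density at $0$ is one. By Lemma~\ref{limits}(b), $|A|(0)\lesssim2^m$. We may assume that $m\ge1$.

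For $i<m$, Proposition~\ref{loj} and $g(0,r_i)\ge\eta$ give $\beta_i\gtrsim\eta$. Hence $g(0,r_i)\lesssim\ell_\eta\beta_i^2$, where $\ell_\eta=1$ if $n=3$ and $\ell_\eta=\log(2/\eta)$ otherwise. By \eqref{mono},
\begin{equation}\label{iter}
S_i\lesssim\beta_i^2+\int_{B_{4r_0}\setminus B_{4r_i}}\frac{|X^\perp|^2}{|X|^4}\lesssim\beta_i^2+g(0,r_i)\lesssim\ell_\eta\beta_i^2 .
\end{equation}
Thus $S_{i-1}\le(1-c/\ell_\eta)S_i$ for $1\le i<m$, with $c=c(n)>0$. Since $S_{m-1}\lesssim1$ and $S_0\gtrsim\eta^2$, we obtain $m\lesssim\ell_\eta\log(2/\eta)$. \qed

\section{Proof of Theorem \ref{main}}\label{s4}

Let $\Gamma$ and $\Sigma$ be as in Theorem~\ref{main}. Along a $C^{2,\alpha}$ arc of $\Gamma$, the surface is $C^{2,\alpha}$ up to the boundary \cite{nit}. It has no branch points there, since these have density at least $\frac32$. In this section we replace $2$ by $\frac32$ in the definitions of $g$ and $G$.

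\begin{proposition}\label{bloj}
Let $\eps_0>0$. Suppose that $0\in\Gamma$, that $\Gamma\cap B_5$ is a single arc with curvature at most $\varpi$, where $\varpi>0$, and that $\mu(B_1)\ge(\frac12+\eps_0)\pi$. Then
\[
g(0,1)\le C(\eps_0)\beta^2,\qquad\text{where }\ \beta^2=\varpi+\int_{B_4}|X^\perp|^2 .
\]
\end{proposition}

\begin{proof}
We may assume that $\beta$ is small. Let $L=\R e$ be the tangent line of $\Gamma$ at $0$, and use the polar map $\Pi$. On $\Gamma\cap B_5$ we have $\rho\le C_3\varpi$ and $|e\cdot\nu|\lesssim\varpi$, where $\nu$ is the conormal. By Proposition~\ref{eww}, the tube $\{\rho\le\sigma\}\cap B_4$ contains area $O(\sigma)$.

\smallskip
\textsl{Step 1: the angle function.} Put $M'=\Sigma\cap B_4\cap\{\rho>C_3\varpi\}$. A closed curve in $M'$ can be pushed off the oriented surface $\Sigma$, so its linking number with $\Gamma$ is zero. This linking number is its winding number around $L$. Hence the angle around $L$ lifts to a function $\theta:M'\to\R$. Note that $\rho^2|\nabla\theta|^2=q$.

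Call an integer $j$ \emph{heavy} if $\{|\theta-j|<4\}$ has area greater than a small constant $\eps_1$. There are $O(1/\eps_1)$ heavy integers. We claim that if $j$ is not heavy, then
\begin{equation}\label{thin}
\rho\le\varpi^{2/3}\quad\text{on }\{|\theta-j|\le2\}\cap B_3 .
\end{equation}
For $t\in\R$, consider the function equal to $(\rho\sin(\theta-t)-C_3\varpi)_+$ on $\{t<\theta<t+\pi\}$ and to zero on the rest of $\Sigma\cap B_4$. It is subharmonic, because $\rho\sin(\theta-t)$ is the restriction of a linear function. After increasing $C_3$, it vanishes near $\Gamma$. So the mean value inequality applies to it.

Let $\sigma_m$ be the supremum of $\rho$ on $Y_m=\{|\theta-j|<2+2^{1-m}\}\cap B_{3+2^{-m}}$. For each point of $Y_{m+1}$ we can choose $t$ such that $\sin(\theta-t)\gtrsim2^{-m}$ at that point, and such that $(t,t+\pi)$ contains its angle and lies in the angular range of $Y_m$. Therefore
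\[
\sigma_{m+1}\lesssim4^m\big(\varpi+\sigma_m\,\mu(Y_m)^{1/2}\big).
\]
This gives $\sigma_1\lesssim\varpi+\sqrt{\eps_1}$ and $\sigma_{m+1}\lesssim4^m(\varpi+\sigma_m^{3/2})$. Put $\bar\sigma_m=c\,64^{-m}$ with $c$ small, and take $\eps_1$ and $\varpi$ so small that $\sigma_1\le\bar\sigma_1$. By induction, $\sigma_{m+1}\le\bar\sigma_{m+1}$ as long as $\bar\sigma_m^{3/2}\ge\varpi$. This proves \eqref{thin}.

\smallskip
\textsl{Step 2: an energy bound.} Let $F$ be a bounded primitive of the indicator function of $\bigcup_{j\text{ heavy}}[j-1,j+1]$, with $|F|\lesssim1$. Let $\phi(|X|)$ be a cutoff for $B_2$ in $B_3$. Let $\zeta(\rho)$ vanish for $\rho\le2C_3\varpi$, equal one for $\rho\ge3C_3\varpi$, and satisfy $|\zeta'|\lesssim1/\varpi$. Apply the first variation formula to $\phi\zeta F(\theta)\,e\times X$. The field $e\times X$ is Killing and is orthogonal to $X$, so
\[
\int\phi\zeta F'(\theta)\,q=-\int F(\theta)\,\nabla(\phi\zeta)\cdot(e\times X)\lesssim\int_{B_3}|X^\perp|+\varpi\lesssim\beta .
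\]
By \eqref{thin}, the part of $\Sigma\cap B_2$ where $\zeta F'(\theta)\neq1$, or where $\theta$ is undefined, lies in a tube of radius $O(\varpi^{2/3})$. Its area is $O(\beta)$. Hence
\begin{equation}\label{qbeta}
\int_{B_2}q\lesssim\beta .
\end{equation}

\smallskip
\textsl{Step 3: the starting point.} By \eqref{qbeta} and \eqref{count}, on any fixed connected compact subset of $\{\rho>0,\ x^2+\rho^2<4\}$ the count $N$ equals one integer $N_0$, off a set of small measure. A generic fiber of $\Pi$ is a circle that is transversal to $\Sigma$ and links $\Gamma$ once. So $N_0$ is odd. By \eqref{jac} and the area bound in tubes, the area ratios of $B_1$, and of $B_{1/2}(z)$ for $z\in L\cap\overline B_1$, are close to $N_0/2$. The hypothesis and Proposition~\ref{eww} force $N_0=3$. Thus $g(z,\frac12)\to0$ as $\beta\to0$.

By the maximal inequality there is $z\in L$, with $\frac12\le|z|\le1$, at which \eqref{goodpt} holds and $\int_{B_s(z)}q\lesssim\beta s$ for all $s\le\frac12$. Then $H(z,s)\lesssim\beta s$. We take $s_0=\Lambda\beta$, where $\Lambda$ is a large constant.

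\smallskip
\textsl{Step 4: Proposition~\ref{prop} at the boundary.} Proposition~\ref{high} and Lemma~\ref{ident}(a) use stationarity only away from $L$, where there is no boundary. Near $L$, the proofs of \eqref{mono}--\eqref{G}, Lemma~\ref{ident}(b) and Proposition~\ref{prop} use only three kinds of vector field: multiples of $e$, multiples of $y$, and multiples of $X-z'$ with $z'\in L$. On $\Gamma$, each of $e$, $y$ and $X-z'$ has conormal component $O(\varpi)$.

Hence, at scale $s$, formulas \eqref{mono} and \eqref{G} and Lemma~\ref{ident}(b) hold with an additional error $O(\varpi/s)$. Formula \eqref{Hmono} holds with an error $O(\varpi t^2/s)$, and the last identity in the proof of Proposition~\ref{prop} with an error $O(\varpi)$. The number of sheets in \eqref{mass} is now $3$, which matches the constant $\frac32$ in $G$. Proposition~\ref{eww}, applied at the point of $\Gamma$ nearest to $z'$, gives $g(z',s)\ge-C\varpi/s$.

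By \eqref{mono} and Step 3, we have $g(z,s_0)\le g(z,\frac12)+C/\Lambda$. So \eqref{start} holds if $\Lambda$ is large and then $\beta$ is small. In the proof of Proposition~\ref{prop}, the new errors add $O(\varpi/s_0)=O(\beta)$ to the quantities that must be small. They add $O(\varpi)=O(\beta^2)$ to the quantities that are bounded by $Z$. That proof therefore applies, and it gives $g(0,1)\lesssim H(z,s_0)+\beta^2\lesssim\beta^2$.
\end{proof}

\noindent{\it Proof of the estimate in Theorem \ref{main}.} Put $\eta=(4\pi-T(\Gamma))/2\pi\le1$, and rescale so that $r=1$. Let $d=\dist(p,\Gamma)$. If $d>0$, Proposition~\ref{eww} and Theorem~\ref{local} give
\begin{equation}\label{int}
|A|(p)\le C\eta^{-C}/d .
\end{equation}
So assume that $d\le\frac12$, and translate a nearest point of $\Gamma$ to the origin. For $s\le\frac12$, the set $\Gamma\cap B_s$ is a single arc with curvature at most one.

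Allard's boundary regularity theorem \cite{all2}, followed by Schauder estimates, provides absolute constants $\eps_0,c_0>0$ with the following property. If $s\le c_0$ and $\mu(B_s)<(\frac12+\eps_0)\pi s^2$, then $|A|\le C(\alpha)/s$ on $\Sigma\cap B_{c_0s}$.

Put $r_i=2^{-i}c\eta$ with $c$ small, and define $\beta_i$ and $S_i$ as in the proof of Theorem~\ref{local}. Let $m$ be the first index with $\mu(B_{r_m})<(\frac12+\eps_0)\pi r_m^2$. For $i<m$, Propositions~\ref{eww} and~\ref{bloj} give
\[
\eta\le g(0,r_i)\lesssim\beta_i^2+c\eta .
\]
Hence $\eta\le g(0,r_i)\lesssim\beta_i^2$ if $c$ is small. Since $|X\cdot\nu|\lesssim|X|^2$ on $\Gamma$ near $0$, formula \eqref{mono} with center $0$ and radii at most $4r_0$ holds up to $O(c\eta)$. So \eqref{iter} holds with $\ell_\eta=1$, and as before $m\lesssim\log(2/\eta)$. Thus $r_m\ge\eta^C/C$.

If $d<c_0r_m$, then $|A|(p)\le C(\alpha)/r_m$. Otherwise we use \eqref{int}. Since $|A|^2=-2K_\Sigma$, the estimate follows. \qed

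\section{The exponent}\label{s5}

We now prove the last assertion of Theorem~\ref{main}. Parametrize Enneper's surface by
\[
\zeta\mapsto(Z,x_3)=(\bar\zeta-\zeta^3/3,\ \operatorname{Re}\zeta^2)\in\mathbb C\times\R .
\]
Its metric is $(1+|\zeta|^2)^2|d\zeta|^2$, and $K=-4$ at the origin. For large $R$, let $\Sigma_R$ be the image of $\{|\zeta|\le R,\ \pi/4\le\arg\zeta\le5\pi/4\}$. Its boundary $\Gamma_R$ consists of a straight segment through the origin and of the arc $\gamma(t)$, the image of $Re^{\mathrm it}$. They meet at right angles.

The curve $\Gamma_R$ is simple. The interior of the arc has height zero only at $t=3\pi/4$, and that point is not on the line containing the segment. If two distinct interior parameters $t,t'$ give the same height, then $t+t'$ is $\pi$ or $2\pi$. In the first case $\cos^2t\le\frac12$, and a double point would require
\[
\operatorname{Re}Z=R\cos t\,\big(1+\tfrac13R^2(3-4\cos^2t)\big)=0,
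\]
which forces $t=t'=\pi/2$. The second case is the same, with $\operatorname{Im}Z$ and $\sin t$.

We have $|\gamma'|=R(1+R^2)$ and $|\gamma''|^2=R^2(1+8R^2+9R^4+2R^2\cos4t)$. By the Cauchy--Schwarz inequality,
\[
T(\Gamma_R)\le\pi+\pi\frac{\sqrt{1+8R^2+9R^4}}{1+R^2}\le4\pi-\frac{5\pi}{3(1+R^2)} .
\]
The number $r=R^3/3-R$ is a regular radius at the origin. So the estimate of Theorem~\ref{main} implies $R^6\lesssim R^{2\kappa}$ for all large $R$, and $\kappa\ge3$. \qed

\medskip
\noindent{\bf Remarks}
\begin{enumerate}
\item We have not found the best exponent. The universal constants in our proofs come from compactness arguments, so they give no numerical upper bound for $\kappa$.

\item For $n\ge4$, a power is necessary in the interior as well. The disk $\{(\zeta,\zeta^2):|\zeta|\le R\}\subset\mathbb C^2$ has $K=-8$ at the origin. Its boundary lies at distance at least $R^2$ from the origin and has total curvature $2\pi\sqrt{(1+16R^2)/(1+4R^2)}\le4\pi-c/R^2$ for $R\ge1$. We do not know whether the logarithm in Proposition~\ref{loj} can be removed when $n\ge4$.

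\item It is conjectured that $M(\Gamma)$ contains only a disk when $\Gamma$ is smooth and $T(\Gamma)\le4\pi$ \cite{eww,wh}. We do not prove this. The surfaces $\Sigma_R$ are disks, so Theorem~\ref{main} would need its dependence on $4\pi-T(\Gamma)$ even if the conjecture holds.
\end{enumerate}

\section{Applications}\label{s6}

Proposition~\ref{eww} and Theorem~\ref{local} immediately give an interior estimate for arbitrary curves.

\begin{corollary}\label{rough}
Let $\Gamma\subset\R^n$ be a simple closed curve with $\eta=(4\pi-T(\Gamma))/2\pi>0$. Let $\Sigma$ be a compact minimal surface, orientable or not, bounded by $\Gamma$. Then, with $C=C(n)$, every $p\in\Sigma\setminus\Gamma$ satisfies
\[
|K_\Sigma(p)|\,\dist(p,\Gamma)^2\le
\begin{cases}C\eta^{-C},& n=3,\\ \exp\big(C\log^2(2/\eta)\big),& n\ge4.\end{cases}
\]
\end{corollary}

A closed $C^{2,\alpha}$ curve has a radius that is regular at every point. The curvature and genus bounds of \cite{tin} therefore take the following form.

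\begin{corollary}
Let $\Gamma\subset\R^3$ be a $C^{2,\alpha}$ simple closed curve of length $l$ with $T(\Gamma)<4\pi$, and let $r$ be a regular radius at every point. Then every $\Sigma\in M(\Gamma)$ satisfies
\[
\sup_\Sigma|K_\Sigma|\le\frac{C(\alpha)}{(4\pi-T(\Gamma))^\kappa\,r^2},\qquad
\operatorname{genus}(\Sigma)\le\frac{C(\alpha)}{(4\pi-T(\Gamma))^\kappa}\cdot\frac lr .
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main} at $p$ with the regular radius $\max(r,\dist(p,\Gamma))$. This gives the first bound. We have $r\le l$, and $\Sigma$ lies within distance $l$ of $\Gamma$. For $s\lesssim l$, the set $\{\dist(\cdot,\Gamma)\le s\}$ is covered by $O(l/s)$ balls of radius $2s$. By Proposition~\ref{eww} it contains area $O(ls)$. Summing over $s=2^ir$ gives
\[
\int_\Sigma|K_\Sigma|\le C(\alpha)(4\pi-T(\Gamma))^{-\kappa}\,l/r .
\]
The Gauss--Bonnet formula gives $2\pi(2\operatorname{genus}(\Sigma)-1)\le\int_\Sigma|K_\Sigma|+T(\Gamma)$, and the second bound follows.
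\end{proof}

\end{document}
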